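# Frictional Coulomb drag in magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb drag between two 2-dimensional electron layers is determined by the triangle function $\mathbf\Delta(\mathbf q,\omega)$ of each layer. For independent electrons and point scatterers, treated in the self-consistent Born or $T$-matrix approximation, we reduce $\mathbf\Delta$ to the density vertex function and its derivative with respect to $q$. No expansion is involved, so the result holds for all values of $\omega_c\tau$, filling factor, wave vector, frequency and temperature. It replaces the interpolation formula conjectured by Bønsager, Flensberg, Hu and Jauho. For resolved Landau levels of any index, the longitudinal part of $\mathbf\Delta$ is set by the gradient of the phase of the vertex function, and within one level this holds for disorder of any range. For high levels we obtain an explicit formula for all $\omega_c\tau$ and $qR_c$. When the levels overlap, the quantum oscillations of $\mathbf\Delta$ are enhanced by a factor $k_F/q$ and can dominate the drag while the density of states is still almost flat.

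## I. INTRODUCTION

A current in one of two nearby electron layers induces a voltage in the other through the Coulomb interaction [1,2]. To second order in this interaction, each layer enters through a three-point correlation function $\mathbf\Delta(\mathbf q,\omega)$, the triangle function [3]. In the standard zero-field theory it is proportional to $\mathbf q\,\mathrm{Im}\chi$, where $\chi$ is the polarization function.

Bønsager, Flensberg, Hu and Jauho [4] studied $\mathbf\Delta$ for resolved Landau levels in the self-consistent Born approximation (SCBA). They obtained $\mathbf\Delta\propto\mathbf q\times\mathbf B\,\mathrm{Im}\chi$ and conjectured a formula for all fields that is again proportional to $\mathrm{Im}\chi$. Later experiments found drag of either sign [5], which this form cannot explain.

Von Oppen, Simon and Stern [6] showed that in the diffusive regime $\mathbf\Delta$ involves the density derivative of the conductivity. They remarked that they had found no general expression outside that regime. The most complete calculation known to us is that of Gornyi, Mirlin and von Oppen [7]. For high, well-separated levels they identified terms missing from Ref. 4 by expanding in $1/qR_c$, $q/k_F$ and the level width over $\omega_c$. Bistritzer and Stern [8] interpreted one of these terms as a displacement of the electron during a transition. Tse *et al.* [9] recovered the form of Ref. 4 for graphene and conjectured that it is universal when level mixing is weak.

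In this paper we solve the model of Refs. 4 and 7 without a small parameter. The main result is Eq. (14). It contains the diffusive and the separated-level results as limits. It also covers cases that those limits leave open: low levels at finite $q$, transitions between levels, and overlapping levels outside the diffusive regime.

Like the earlier diagrammatic work, we neglect intralayer correlations and diagrams with crossed impurity lines. This is controlled for high levels and short-range disorder [10]. For low levels or smooth disorder it is an approximation, and it does not describe localization. "Exact" below always means exact within this scheme.

Section II fixes the notation. Section III expresses $\mathbf\Delta$ through Green functions, and Sec. IV carries out the reduction and discusses the conjecture. Section V gives explicit results, and Sec. VI concludes.

## II. FORMALISM

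We set $\hbar=k_B=1$ and treat one spin species; the contributions of different species add. The clean Hamiltonian is $H_0=\boldsymbol\pi^2/2m$, with $\boldsymbol\pi=\mathbf p+e\mathbf A=m\mathbf v$ and $[\pi_x,\pi_y]=-i/\ell^2$. Its levels are $\varepsilon_n=(n+\frac12)\omega_c$.

We define $\mathbf\Delta$ so that a potential $\phi e^{i(\mathbf q\cdot\mathbf r-\omega t)}+\text{c.c.}$ drives the dc particle current $|\phi|^2\mathbf\Delta$. This differs from Ref. 4 by a sign common to both layers. The transconductivity is [3,7]

$$
\sigma_{21}^{ij}=\frac{e^2}{16\pi T}\int\!\frac{d^2q}{(2\pi)^2}\int\! d\omega\,\frac{|U(q,\omega)|^2}{\sinh^2(\omega/2T)}\,\Delta_2^i(\mathbf q,\omega;B)\,\Delta_1^j(\mathbf q,\omega;-B),\tag{1}
$$

where $U$ is the screened interlayer interaction.

It is convenient to take $\mathbf q$ along $x$ and write vectors as complex numbers, $\Delta=\Delta_x+i\Delta_y=\Delta_\parallel+i\Delta_\perp$. An isotropic tensor becomes $\rho=\rho^{xx}+i\rho^{yx}$. Reversing $B$ reverses $\Delta_\perp$, so the angular average in Eq. (1) gives the transresistivity

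$$
\rho_{21}=-\frac{e^2\rho_1\rho_2}{64\pi^2T}\int_0^\infty\! q\,dq\int\! d\omega\,\frac{|U|^2\,\Delta_1\Delta_2}{\sinh^2(\omega/2T)}.\tag{2}
$$

Here $\rho_1,\rho_2$ are the single-layer resistivities, and $\mathrm{Im}\,\rho_{21}$ is the Hall drag.

Let $W=-2\,\mathrm{Im}\chi$ be the absorption rate per $|\phi|^2$, and let $\tau_0$ be the zero-field scattering time. The result and the conjecture of Ref. 4 then read

$$
\Delta=iq\ell^2W\quad(\omega_c\tau_0\gg1),\qquad\qquad
\Delta\overset{?}{=}\frac{q\tau_0W}{m(1-i\alpha_B)},\tag{3}
$$

with a real $\alpha_B$ that does not depend on $q$ or $\omega$.

## III. THE TRIANGLE FUNCTION

Let $\mathcal G^s$, $s=R,A$, be the Green functions for a given impurity configuration. With tr the trace per unit area, define the disorder averages

$$
\begin{aligned}
\Pi^{ss'}(\epsilon,\epsilon')&=\big\langle \mathrm{tr}\,\mathcal G^s(\epsilon)e^{-iqx}\mathcal G^{s'}(\epsilon')e^{iqx}\big\rangle,\\
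C^{ss's''}(\epsilon,\epsilon')&=\big\langle \mathrm{tr}\,v_+\mathcal G^s(\epsilon)e^{-iqx}\mathcal G^{s'}(\epsilon')e^{iqx}\mathcal G^{s''}(\epsilon)\big\rangle,
\end{aligned}\tag{4}
$$

where $v_+=v_x+iv_y$. From now on $\epsilon'=\epsilon+\omega$, $n=n_F(\epsilon)$ and $n'=n_F(\epsilon')$. The golden rule gives

$$
W=2\pi\!\int\! d\epsilon\,(n-n')\,S,\qquad S=\frac{1}{2\pi^2}\mathrm{Re}\,(\Pi^{AR}-\Pi^{RR}).\tag{5}
$$

We expand the Keldysh lesser function to second order in $\phi$. The terms with intermediate energy $\epsilon+\omega$ contribute to $\Delta$ the amount

$$
i\int\frac{d\epsilon}{2\pi}\Big[n\,(C^{RRR}-C^{AAA})+(n'-n)(C^{RRA}-C^{RAA})\Big],
$$

and the remaining terms follow from $(q,\omega)\to(-q,-\omega)$.

Conjugation by $e^{iqx}$ shifts $\pi_x$ by $-q$. Applying this to $\mathcal G^s(\epsilon)$ in $\Pi^{ss}$ and differentiating gives $C^{sss}=-\partial_q\Pi^{ss}$, as noted in Ref. 7. Thus $C^{sss}$ is symmetric in its two energies. Every $C$ is odd in $q$. Shifting $\epsilon$ by $\omega$ in the second group of terms, we obtain

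$$
\begin{gathered}
\Delta=\int\frac{d\epsilon}{2\pi}(n-n')\big[F(\epsilon,\epsilon')+F(\epsilon',\epsilon)\big],\\
F=\tfrac i2\,(C^{RRR}-C^{AAA})-i\,(C^{RRA}-C^{RAA}).
\end{gathered}\tag{6}
$$

So far no approximation has been made in the disorder average.

For point scatterers the self-energy is a number [11]. The averaged retarded function is $G(z)=(z-H_0)^{-1}$, with

$$
z=\epsilon-\Sigma^R(\epsilon),\qquad \mathrm{Im}\,z=1/2\tau(\epsilon).
$$

We write $z'=z(\epsilon')$, $z^R=z$ and $z^A=z^*$. The self-energy depends on

$$
g(z)=\mathrm{tr}\,G(z)=\nu_0\,\psi\big(\tfrac12-z/\omega_c\big)+\text{const},
$$

where $\nu_0=m/2\pi$ and $\psi$ is the digamma function. The constant is real and contains the ultraviolet cutoff. There are two cases:

- In the SCBA, $\Sigma=ug$ with $u=1/m\tau_0$, and the rung of the impurity ladder is $u^{ss'}=u$.
- For impurities of density $n_i$ and arbitrary strength $V_0$, $\Sigma=n_it$ with $t=V_0/(1-V_0g)$, and the rung is $u^{ss'}=n_it^s(\epsilon)t^{s'}(\epsilon')$.

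The bubble without impurity ladders is

$$
P(z,z')=\mathrm{tr}\,G(z)e^{-iqx}G(z')e^{iqx}=\frac1{2\pi\ell^2}\sum_{j,k}\frac{|f_{jk}(q)|^2}{(z-\varepsilon_j)(z'-\varepsilon_k)}.\tag{7}
$$

Here $|f_{jk}|^2=(j!/k!)\,y^{k-j}e^{-y}[L_j^{k-j}(y)]^2$ for $k\ge j$, with $y=q^2\ell^2/2$. Because the rung is local, the ladder multiplies $e^{\pm iqx}$ by a number:

$$
\gamma^{ss'}=\frac1{1-u^{ss'}P(z^s,z'^{s'})},\qquad \Pi^{ss'}=\gamma^{ss'}P(z^s,z'^{s'}).\tag{8}
$$

A diagram in which one impurity encloses the current vertex contains $\mathrm{tr}\,G(z_2)v_+G(z_1)$. This trace vanishes, since $v_+$ changes the level index. That removes the ladder at the current vertex and, in the $T$-matrix case, the diagram with one impurity touching all three sides. Hence

$$
C^{ss's''}=\gamma^{ss'}\gamma^{s''s'}D(z^s,z'^{s'},z^{s''}),\qquad D(z_1,w,z_2)=\mathrm{tr}\,G(z_2)v_+G(z_1)X,\tag{9}
$$

where $X=e^{-iqx}G(w)e^{iqx}$.

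## IV. TRIANGLES TO VERTEX FUNCTIONS

We now express $D$ exactly through $P$ and $\partial_qP$. All operators in $D$ are functions of $\boldsymbol\pi$, so tr is $(2\pi\ell^2)^{-1}$ times the trace over a single oscillator. There $G$ and $X$ fall off as $1/n$ and $\mathbf v$ grows as $n^{1/2}$, so the products traced below are of trace class.

The first step is the operator form of the partial fraction decomposition used in Ref. 4, with the self-energies kept. From $[H_0,v_+]=\omega_cv_+$,

$$
(z_2-z_1-\omega_c)\,G(z_2)v_+G(z_1)=v_+G(z_1)-G(z_2)v_+.\tag{10}
$$

This leaves traces of $G$, $X$ and one velocity component.

For the longitudinal component we use $X^{-1}=w-H_0-qv_x-\varepsilon_q$, where $\varepsilon_q=q^2/2m$. Then

$$
qv_x=G(z)^{-1}-X^{-1}+w-z-\varepsilon_q .
$$

Moreover $\mathrm{tr}[X-G(w)]=0$, because its $q$-derivative is $\mathrm{tr}\,G(w)v_xG(w)=0$. Both operator orders therefore give the same result,

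$$
\mathrm{tr}\,v_xG(z)X=\mathrm{tr}\,G(z)v_xX=L(z,w)\equiv\frac{g(w)-g(z)+(w-z-\varepsilon_q)P(z,w)}{q}.\tag{11}
$$

For the transverse component we use the representation in which $\pi_x$ is diagonal. There $G$ and $X$ have symmetric kernels and $v_y$ has an antisymmetric one. Transposition gives

$$
\mathrm{tr}\,v_yG(z)X=-\mathrm{tr}\,G(z)v_yX\equiv A,\qquad \mathrm{tr}\,G(z)v_yG(z)X=0 .
$$

We now evaluate $D(z,w,z)$ in two ways. Equation (10) gives $-2iA/\omega_c$. Shifting $\pi_x$ as in Sec. III gives $-\partial_qP$. Hence

$$
iA=\tfrac12\,\omega_c\,\partial_qP(z,w).\tag{12}
$$

Combining Eqs. (10)–(12),

$$
D(z_1,w,z_2)=\frac{L(z_1,w)-L(z_2,w)+\frac12\omega_c\,\partial_q\big[P(z_1,w)+P(z_2,w)\big]}{z_2-z_1-\omega_c}.\tag{13}
$$

In $C^{RRA}$ and $C^{RAA}$ we have $z_1=z$ and $z_2=z^*$, so the denominator is $-(\omega_c+i/\tau)$. Replacing $w=z'$ by $z'^*$ conjugates the product of vertex factors and the $P$ terms, and it conjugates and reverses the $L$ terms. Inserting this into Eq. (6), we reach the main result:

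$$
\boxed{\begin{aligned}
\Delta&=\int\frac{d\epsilon}{2\pi}(n-n')\big[F(\epsilon,\epsilon')+F(\epsilon',\epsilon)\big],\\
F(\epsilon,\epsilon')&=\mathrm{Im}\,\partial_q\Pi^{RR}+\frac{\mathcal L+i\omega_c\mathcal M}{1/\tau(\epsilon)-i\omega_c},\\
\mathcal L&=2\,\mathrm{Re}\big\{\gamma^{RR}\gamma^{AR}\,[L(z,z')-L(z^*,z')]\big\},\\
\mathcal M&=\mathrm{Im}\big\{\gamma^{RR}\gamma^{AR}\,\partial_q[P(z,z')+P(z^*,z')]\big\}.
\end{aligned}}\tag{14}
$$

It holds for every $B$, $q$, $\omega$, $T$ and chemical potential $\mu$. Together with Eq. (2) it gives both components of the transresistivity in terms of the bubble that is already needed for the screening. If $\epsilon$ or $\epsilon'$ lies in a gap, the two terms $F$ cancel identically, as they should.

In the SCBA, to which we now specialize, the bubble can be eliminated. Since $uP=1-1/\gamma$ and $ug(z)=\epsilon-z$, Eq. (11) becomes

$$
uq\,L(z^s,z')=\epsilon'-\epsilon-\varepsilon_q-(z'-z^s-\varepsilon_q)/\gamma^{sR}.
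$$

It follows that $\Pi=(\gamma-1)/u$ and

$$
\begin{aligned}
\mathcal L&=\frac{2\pi^2qS}{m}+\frac2{uq}\,\mathrm{Re}\big[(z'-z^*)\gamma^{RR}-(z'-z)\gamma^{AR}\big],\\
\mathcal M&=\frac1u\,\mathrm{Im}\big[\gamma^{AR}\partial_q\ln\gamma^{RR}+\gamma^{RR}\partial_q\ln\gamma^{AR}\big].
\end{aligned}\tag{15}
$$

### A. The conjectured interpolation

The first term of $\mathcal L$ gives a conventional part of the triangle function,

$$
\Delta_c=\frac{\pi q}{m}\int d\epsilon\,(n-n')\,S\left[\frac1{1/\tau(\epsilon)-i\omega_c}+\frac1{1/\tau(\epsilon')-i\omega_c}\right].\tag{16}
$$

For constant $\tau$ this is the conjecture (3), with $\alpha_B=\omega_c\tau$. We call the remainder $\Delta_a=\Delta-\Delta_c$ anomalous.

Suppose that $\Sigma$ is independent of energy and $\gamma^{RR}$ is real. Exchanging $\epsilon$ and $\epsilon'$ leaves $\gamma^{RR}$ unchanged and conjugates $\gamma^{AR}$. Then $\mathcal M$ and the second term of $\mathcal L$ are odd under the exchange, and $\Delta_a=0$. The conjecture is thus correct under the usual semiclassical assumptions, which are a constant $\Sigma$ and $\gamma^{RR}=1$.

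Landau quantization violates both assumptions. The failure of the conjecture in certain limits follows already from Refs. 6 and 7. Equation (14) supplies the correct formula for all parameters.

## V. ANALYTICAL RESULTS

### A. Resolved Landau levels

Let $\Gamma_0^2=2u/\pi\ell^2$ and take $\Gamma_0/\omega_c\to0$ at fixed $q\ell$. Let the two energies lie in arbitrary levels $N$ and $N'$:

$$
\epsilon=\varepsilon_N+\Gamma_0\cos\theta,\qquad \epsilon'=\varepsilon_{N'}+\Gamma_0\cos\theta',\qquad 0<\theta,\theta'<\pi .
$$

A common real shift of the levels is absorbed in the origin of energy. The SCBA equation gives $z-\varepsilon_N=\frac12\Gamma_0e^{i\theta}$, and one term dominates Eq. (7). With $I=|f_{NN'}(q)|^2$,

$$
\gamma^{RR}=\frac1{1-Ie^{-i(\theta+\theta')}},\qquad \gamma^{AR}=\frac1{1-Ie^{i(\theta-\theta')}}.\tag{17}
$$

In Eq. (14) we may now replace $(1/\tau-i\omega_c)^{-1}$ by $i/\omega_c$. Equation (16) becomes $iq\ell^2W$. In the second term of $\mathcal L$, the piece proportional to $\mathrm{Re}(z'-z)$ cancels between the two $F$'s, and the rest is of relative order $\Gamma_0/\omega_c$.

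What remains is $2\,\mathrm{Im}\,\partial_q\Pi^{RR}-\mathcal M(\epsilon,\epsilon')-\mathcal M(\epsilon',\epsilon)$. Using $\partial_q\ln\gamma=(\gamma-1)\partial_q\ln I$ for both vertex functions, this equals

$$
\frac{4\,\partial_q\ln I}{u}\;\mathrm{Im}\,\gamma^{RR}\;\mathrm{Re}(\gamma^{RR}-\gamma^{AR})=-8\pi^2S\,\partial_q\arg\gamma^{RR}.
$$

Therefore

$$
\begin{gathered}
\Delta=2\pi\int d\epsilon\,(n-n')\,S\,\big[iq\ell^2+\xi\big],\\
\xi=-2\,\partial_q\arg\gamma^{RR}=\frac{2\sin(\theta+\theta')\,\partial_qI}{1-2I\cos(\theta+\theta')+I^2}.
\end{gathered}\tag{18}
$$

In the language of Ref. 8, each absorbed quantum moves an electron by $q\ell^2$ across $\mathbf q$ and by $\xi$ along it. Appendix A derives Eq. (18) independently for $N=N'$. It also shows that the formula holds for Gaussian disorder of any range, and for Dirac electrons, with a suitably defined $I(q)$.

The strong-field result in Eq. (3) is thus exactly the transverse component. The longitudinal component does not become small as the disorder is weakened at fixed $\theta,\theta'$. For $N=N'$ the reflection $(\theta,\theta')\to(\pi-\theta',\pi-\theta)$ preserves $S$ and reverses $\xi$. So $\Delta_\parallel$ vanishes at half filling and is suppressed for $T\gg\Gamma_0$. In those two cases the form used in Refs. 4 and 9 is justified.

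Elsewhere it is incomplete. In the lowest level $I=e^{-q^2\ell^2/2}$, and for $\omega,T\to0$

$$
\frac{\Delta_\parallel}{\Delta_\perp}=-\frac{\sin2\theta}{\cosh(q^2\ell^2/2)-\cos2\theta},\qquad \cos\theta=\frac{\mu-\varepsilon_0}{\Gamma_0}.\tag{19}
$$

The largest magnitude of this ratio over $\theta$ is $1/\sinh(q^2\ell^2/2)$. For identical layers, the contribution of a wave vector $q$ to $\sigma_{21}^{xx}$ is proportional to $\Delta_\parallel^2-\Delta_\perp^2$. It therefore has the sign opposite to that predicted by Eq. (3) in some range of fillings exactly when $\sinh(q^2\ell^2/2)<1$.

### B. High Landau levels

Now let $N\to\infty$ at fixed $\omega_c\tau_0$ and $qR_c$, where $R_c=\ell\sqrt{2N+1}$. Appendix B shows that

$$
P(z,z')=\frac{\pi^2\nu_0}{\omega_c}\,\frac{J_\eta(qR_c)\,J_{-\eta}(qR_c)}{\cos(\pi z/\omega_c)\cos(\pi z'/\omega_c)},\qquad\eta=\frac{z'-z}{\omega_c}.\tag{20}
$$

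This makes Eq. (14) explicit at any frequency.

For $\omega,T\to0$ we need only $\epsilon=\epsilon'=\mu$. With $\alpha=\omega_c\tau(\mu)$, we then have $uP(z,z)=\beta h$ and $uP(z^*,z)=c$, where

$$
h=J_0^2(qR_c),\qquad c=\sum_{k=-\infty}^{\infty}\frac{J_k^2(qR_c)}{1+k^2\alpha^2},\qquad\beta=\frac{\pi}{2\omega_c\tau_0\cos^2(\pi z/\omega_c)}.
$$

Write $\gamma=\gamma^{RR}=1/(1-\beta h)$. Equation (15) gives

$$
\mathcal L-\frac{2\pi^2qS}{m}=-\frac{2\,\mathrm{Im}\gamma}{uq\tau},\qquad \mathcal M=\frac{\mathrm{Im}\gamma}{u}\,\frac{\partial_q\ln h+\partial_qc}{1-c}.
$$

Also $\mathrm{Im}\,\partial_q\gamma=(2\,\mathrm{Re}\gamma-1)\,\mathrm{Im}\gamma\;\partial_q\ln h$. Hence

$$
\Delta_a=\frac{\omega\,\mathrm{Im}\gamma}{\pi u}\left\{(2\,\mathrm{Re}\gamma-1)\,\partial_q\ln h+\frac1{1-i\alpha}\left[i\alpha\,\frac{\partial_q\ln h+\partial_qc}{1-c}-\frac2q\right]\right\}.\tag{21}
$$

This is valid for all $\omega_c\tau_0$ and $qR_c$. In the limit considered, $\Delta_c$ is smaller than $\Delta_a$ by a factor of order $1/N$. Three special cases are of interest, and the first two serve as checks.

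*Separated levels.* For $\alpha\to\infty$ we have $c\to h$ and $\beta\to e^{-2i\theta}$. We recover the longitudinal part of Eq. (18) with $I=h$. After summing over spin, this is Eq. (28) of Ref. 7. For $qR_c\gg1$ the term of order $1/\alpha$ is their Eq. (38).

*Diffusive momenta.* For $qR_c\to0$ we have $1-c\simeq(qR_c\alpha)^2/2(1+\alpha^2)$ and $W\simeq\omega/\pi u(1-c)$. Also $\gamma\to dz/d\epsilon$, so that $\mathrm{Im}\gamma=\frac12d\tau^{-1}/d\epsilon$. Equation (21) becomes

$$
\frac{\Delta_a}{qW}=-\frac{i\alpha R_c^2}{2}\,\frac{1-2i\alpha}{(1-i\alpha)^2}\,\frac{d\tau^{-1}}{d\epsilon}.\tag{22}
$$

The SCBA conductivity is [11]

$$
\sigma=\frac{ien_e}{B}+\frac{e^2R_c^2\omega_c^2}{4\pi u}\,\frac{1-i/\alpha}{1+\alpha^2},\qquad \frac{dn_e}{d\epsilon}=\frac1{2\pi u\tau},
$$

where $n_e$ is the density. To leading order in $N$, the right side of Eq. (22) equals $e^{-2}d\sigma/dn_e$. This is the formula of Ref. 6, at every $\alpha$.

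*Ballistic momenta.* For $qR_c\to\infty$ at fixed $\alpha$, both $h$ and $c$ vanish as $1/qR_c$, while $\partial_qh\simeq2\cos(2qR_c)/\pi q$. Thus

$$
\Delta_a\simeq\frac{2\omega\,\mathrm{Im}\beta}{\pi^2u\,q}\;\frac{\cos2qR_c}{1-i\alpha}.\tag{23}
$$

Since $\mathrm{Im}(1-\beta)^{-1}=\frac12d\tau^{-1}/d\epsilon$, the amplitude is nonzero wherever the density of states has a slope. Unlike $W$, Eq. (23) changes sign with $q$. For any fixed $\omega_c\tau_0$, however small, the conjecture (3) therefore fails in sufficiently high levels, whatever the choice of $\alpha_B$.

### C. Overlapping levels

Let the Dingle factor $\lambda=e^{-\pi/\alpha}$ be small, and put $\varphi=2\pi\mu/\omega_c$. To lowest order $\beta=(2\pi\lambda/\alpha)e^{i\varphi}$, and Eq. (21) reduces to

$$
\Delta_a=\frac{2\omega\lambda\sin\varphi}{\alpha u(1-i\alpha)}\,K(q),\qquad K=\partial_qh-\frac{2h}q+i\alpha\,\frac{\partial_q(ch)}{1-c}.\tag{24}
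$$

The limiting forms of $K$ are

$$
K\simeq-\frac{2b}{q}\quad(q\to0),\qquad K\simeq\frac{2\cos2qR_c}{\pi q}\quad(qR_c\to\infty),
$$

with $b=1+i(2\alpha+1/\alpha)$. For ballistic momenta $c\simeq1/\alpha qR_c$, so Eq. (16) gives $\Delta_c\simeq\omega/\pi uk_F(1-i\alpha)$. Then

$$
\frac{\Delta_a}{\Delta_c}\simeq\frac{4\lambda}{\omega_c\tau_0}\,\frac{k_F}{q}\,\sin\varphi\,\cos2qR_c.\tag{25}
$$

The relative modulation of the density of states is only $2\lambda$. The large factor $k_F/q$ reflects the fact that the impurities can take up a momentum of order $k_F$ while the wave supplies only $q$.

We finally estimate the transresistivity at low temperature. Take two layers a distance $d$ apart, with equal $\alpha$ and with cyclotron radii differing by much less than $d$. Assume $d\ll R_c,\,v_F\tau_0$ and strong static screening, so that $|U|\propto q/\sinh qd$. The zero-field value $\rho_{21}^{(0)}$ then involves $\int q^3dq/\sinh^2qd=3\zeta(3)/2d^4$.

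The anomalous part has the extra factor $(2\pi k_F\lambda/\alpha)^2\sin\varphi_1\sin\varphi_2\,K^2$ in this integral. Each limiting form of $K$ yields a logarithm. To lowest order in $\lambda$ and with logarithmic accuracy,

$$
\frac{\rho_{21}^{(a)}}{\rho_{21}^{(0)}}\simeq\frac{16}{3\zeta(3)}\Big(\frac{k_Fd\,\lambda}{\omega_c\tau_0}\Big)^{2}\sin\varphi_1\sin\varphi_2\left[\ln\frac{R_c}d+2\pi^2b^2\ln\frac1{q_0R_c}\right].\tag{26}
$$

Here $q_0\propto T^{1/2}$ is the wave vector, assumed small compared with $1/R_c$, below which the static limit fails.

The second logarithm is the diffusive contribution discussed in Ref. 6. It has $\mathrm{Re}\,b^2<0$ and produces Hall drag. The first is the ballistic contribution, which has the opposite sign and is purely longitudinal. Both take either sign as the two filling factors are varied. They are comparable to the ordinary drag once $\lambda\sim\omega_c\tau_0/k_Fd$, up to numerical and logarithmic factors. For $k_Fd\gg1$ this happens well before the levels are resolved.

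## VI. CONCLUSION

For point scatterers the triangle function can be reduced to two-point functions at any magnetic field. The reduction requires the vertex function and its $q$-derivative, and not only $\mathrm{Im}\chi$. Equation (14) gives the general result. Equation (18) completes the strong-field formula for all level indices, and Eq. (21) joins the diffusive, ballistic, overlapping and separated regimes of high levels.

Because $\Delta$ is also the acoustoelectric coefficient [6], Eqs. (19) and (25) could be tested in a single layer. Crossed diagrams, intralayer correlations, and finite-range disorder with level mixing are not covered by our treatment.

## APPENDIX A: DISORDER OF ARBITRARY RANGE

The guiding center $\mathbf R=\mathbf r+\ell^2\hat{\mathbf z}\times\boldsymbol\pi$ commutes with $H_0$ and satisfies $[R_x,R_y]=i\ell^2$. Its velocity is $\ell^2\hat{\mathbf z}\times\mathbf f$, where $\mathbf f$ is the force exerted by the wave and the impurities. In a stationary state the mean of $\dot{\mathbf r}$ equals that of $\dot{\mathbf R}$. The wave exerts the mean force $\mathbf qW|\phi|^2$, which gives the term $iq\ell^2W$.

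To find the impurity term we project on level $N$, so that $e^{i\mathbf k\cdot\mathbf r}\to f(k)e^{i\mathbf k\cdot\mathbf R}$ with the real form factor $f=f_{NN}$. For Dirac electrons with scalar disorder, only $f$ changes. We use Eq. (6) with the velocity replaced by

$$
-i\ell^2\sum_{\mathbf k}(\hat{\mathbf z}\times\mathbf k)\,V_{\mathbf k}f(k)\,e^{i\mathbf k\cdot\mathbf R}.
$$

For an isotropic Gaussian potential $V$, define $\Gamma_0$ and $I$ by

$$
\frac{\Gamma_0^2}{4}\,I(q)=\sum_{\mathbf k}\langle|V_{\mathbf k}|^2\rangle f(k)^2\,e^{i\ell^2(\hat{\mathbf z}\times\mathbf k)\cdot\mathbf q},\qquad I(0)=1.\tag{A1}
$$

For white noise, $I=f^2$. The phase in Eq. (A1) is the one acquired by $e^{-i\mathbf q\cdot\mathbf R}$ under conjugation by $e^{i\mathbf k\cdot\mathbf R}$. The SCBA therefore gives $G^R=(2/\Gamma_0)e^{-i\theta}$ and the vertex functions (17) with this $I$. Writing $p^{ss'}=G^s(\epsilon)G^{s'}(\epsilon')\gamma^{ss'}$, we have $\Pi^{ss'}=f(q)^2p^{ss'}/2\pi\ell^2$.

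The factor $V_{\mathbf k}$ in the velocity must be contracted with one of the three sides of the triangle. A contraction with an adjacent side gives a sum that is odd in $\mathbf k$ and vanishes. A contraction with the opposite side cuts the diagram into two dressed bubbles, which no further line can connect without crossing. The sum over $\mathbf k$ is then minus the gradient of Eq. (A1), and

$$
C^{ss's''}=-\kappa\,p^{ss'}p^{s''s'},\qquad\kappa=\frac{\Gamma_0^2f(q)^2}{8\pi\ell^2}\,\partial_qI.\tag{A2}
$$

In particular $C^{sss}$ is symmetric in its energies, as the derivation of Eq. (6) requires. The integrand factorizes:

$$
F(\epsilon,\epsilon')+F(\epsilon',\epsilon)=-i\kappa\,(p^{RR}-p^{AA})(p^{RR}+p^{AA}-p^{AR}-p^{RA}).
$$

By Eq. (5), the last factor is $-8\pi^3\ell^2S/f(q)^2$. Since $\partial_q\ln\gamma^{RR}=\frac14\Gamma_0^2p^{RR}\partial_qI$, the right side equals $-8\pi^2S\,\partial_q\arg\gamma^{RR}$. This proves Eq. (18) for any range of the disorder.

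## APPENDIX B: THE BUBBLE IN HIGH LANDAU LEVELS

Keep $z-\varepsilon_N$, $z'-\varepsilon_N$ and $qR_c$ fixed as $N\to\infty$. For fixed $j$ and $k$, $|f_{N+j,N+j+k}|^2\to J_k^2(qR_c)$.

The limit may be taken term by term in Eq. (7). Indeed, $\sum_k|f_{jk}|^2=1$, and $G_j=(z-\varepsilon_j)^{-1}$ is square summable, so the Cauchy–Schwarz inequality bounds the tails uniformly. The same inequality bounds $\partial_q^2P$ through sums of the form $\sum_j(j+1)|G_{j+1}-G_j|^2=O(N)$. Hence the second derivative with respect to $qR_c$ stays bounded, and the first derivative converges as well.

Up to a real constant, $g(z)\to-\pi\nu_0\tan(\pi z/\omega_c)$, which has period $\omega_c$. Partial fractions and the sum over $j$ then give

$$
P=\frac{g(z)-g(z')}{\omega_c}\sum_k\frac{J_k^2(qR_c)}{\eta-k}.\tag{B1}
$$

The sum equals $\pi J_\eta J_{-\eta}/\sin\pi\eta$ [12], and

$$
g(z)-g(z')=\frac{\pi\nu_0\sin\pi\eta}{\cos(\pi z/\omega_c)\cos(\pi z'/\omega_c)}.
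$$

This yields Eq. (20).

For the pair $(z^*,z)$ we have $\eta=i/\alpha$ and $u[g(z^*)-g(z)]=i/\tau$. Equation (B1) then gives the series for $c$ used in Sec. V B, and also

$$
c=\frac{\pi}{\alpha}\,\frac{|J_{i/\alpha}(qR_c)|^2}{\sinh(\pi/\alpha)}\;\simeq\;\frac{\cosh(\pi/\alpha)+\sin2qR_c}{\alpha\,qR_c\sinh(\pi/\alpha)}\qquad(qR_c\to\infty).
$$
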